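\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\h}{{\bar h}}
\newcommand{\td}{{\bar t}}
\newcommand{\uz}{{\underline z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\hY}{\hat Y}
\newcommand{\Ld}{\overline{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
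\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE \bf Arithmeticity of the duality groups of current-current deformations}
\par\bigskip
{\large Abstract}
\end{center}

Moriwaki parametrized the current-current deformations of a full vertex algebra by the quotient of an orthogonal Grassmannian by a duality group. We prove that this group is arithmetic for every compact unitary full vertex algebra whose currents act faithfully. Neither rationality nor modular invariance is assumed. For a Cartan subspace of currents we determine the group up to finite index and decide when the quotient has finite volume. The duality groups of finite covolume which arise from Cartan subspaces are exactly the congruence subgroups of finite covolume.

\bigskip
\begin{center}{\large \bf Introduction}\end{center}

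A conformal field theory with chiral and anti-chiral currents belongs to a continuous family of theories, and distant members of the family may be isomorphic. For a string compactified on a torus, these identifications form the T-duality group $O(n,n;\Z)$. Since this group is arithmetic, the moduli space has finite volume for $n\geq 2$, so that one can average over it \cite{MW}. For an interacting irrational theory, the definition of the duality group gives no reason to expect any arithmetic structure.

This paper has three aims:
\begin{enumerate}
\item to derive the arithmeticity of duality groups from unitarity and the crossing symmetry of four-point functions;
\item to decide when the moduli space has finite volume;
\item to find which groups occur.
\end{enumerate}

\begin{center}{0.1. \bf The double coset and earlier work}\end{center}

Let $F$ be a full vertex algebra and $H=H_l\oplus H_r$ a real space of commuting chiral and anti-chiral currents, of dimensions $n$ and $m$. When the levels are positive, $H$ carries a form of signature $(n,m)$. The lowest weight vectors for the Heisenberg algebra form the vacuum space $\Om=\bigoplus\Om^\al_{t,\td}$, graded by charges $\al\in H$ and weights $(t,\td)$. Following a proposal of F\"orste and Roggenkamp \cite{FR}, Moriwaki \cite{M2} made $\Om$ into a generalized full vertex algebra and built from it a family $\{F_p\}$ over the Grassmannian $P_>(H)=O(n,m)/O(n)\times O(m)$. By \cite[Theorem 6.5]{M2}, the isomorphism classes of the pairs $(F_p,H)$ are the points of
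\begin{equation}\label{eq_double}
D_{F,H}\backslash O(n,m)/O(n)\times O(m),
\end{equation}
where the \emph{duality group} $D_{F,H}$ is the image of $\Aut\Om$ in $O(H)$.

In \cite{M2} this group is computed for lattice theories, and for a circle theory tensored with a holomorphic vertex operator algebra (VOA) of central charge $24$ and type A, B or G. The closest later work known to us is that of M\"oller and Rayhaun \cite{MR}. For a strongly rational VOA tensored with a circle, they express the index of the duality group, which enters the mass formula of \cite{M1}, through the Heisenberg commutant. Deformations of rational full theories are also studied in \cite{M3}. These works rest on Mason's theorem \cite{Ma} that a strongly rational VOA contains a lattice subalgebra of full rank, and on the theory of simple currents. Without rationality the first can fail (Remark \ref{rem_infinite}) and the second is not available.

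\begin{center}{0.2. \bf Main results}\end{center}

Let $F$ be a compact unitary full conformal vertex algebra (Section \ref{sec_unitary}). We always take $H$ to consist of Hermitian currents, and call it a \emph{Cartan subspace} if it is maximal. We call $F$ \emph{faithful} if no non-zero current has vanishing zero mode. Some such condition is needed, since the Heisenberg algebra itself has duality group $O(H)$.

Let $M\subset H$ be the group generated by the charges, and set
\begin{align*}
\La&=\{\la\in H\mid \Om^\la_{0,0}\neq0\},\\
\Ga_{F,H}&=\{\si\in O(H)\mid \si\La=\La,\ (\si-1)M\subset\La\}.
\end{align*}
The set $\La$ is an even lattice, possibly degenerate and of small rank. By a \emph{congruence subgroup} of $O(n,m)$ we mean a group lying between $O(K)$ and the kernel of $O(K)\to\Aut(K/NK)$, for some even lattice $K\subset\R^{n,m}$ of full rank and some $N\geq1$. For a subgroup $A\subset H$, write $A^\vee=\{x\in H\mid(x,A)\subset\Z\}$.

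\begin{mainthm}\label{thm_A}
Let $F$ be compact, unitary and faithful, and $H$ a Cartan subspace.
\begin{enumerate}
\item $\Ga_{F,H}$ is a normal subgroup of finite index in $D_{F,H}$. It is an arithmetic subgroup of the pointwise stabilizer of $\La^\perp$.
\item If $\La$ has rank $n+m$, then $D_{F,H}$ is a congruence subgroup. For $nm>0$, the space \eqref{eq_double} has finite volume if and only if $\La$ has rank $n+m$ and is not an isotropic lattice of rank two.
\item Every $F_p$ is compact and unitary, and \eqref{eq_double} classifies the $F_p$ as graded full vertex algebras, without reference to $H$.
\end{enumerate}
If $H$ is not maximal, $D_{F,H}$ is still arithmetic, and is a lattice in its Zariski closure.
\end{mainthm}

Thus thin groups and non-arithmetic lattices are never duality groups of such theories.

\begin{mainthm}\label{thm_B}
Let $F$ be compact and unitary, and $H$ a Cartan subspace. If $(F,H)$ is modular invariant in the sense of \eqref{eq_modular}, then $F$ is faithful, $\La$ has rank $n+m$, and $M=\La^\vee$. In particular, \eqref{eq_double} has finite volume whenever $n+m\geq3$.
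\end{mainthm}

\begin{mainthm}\label{thm_C}
Every congruence subgroup of $O(n,m)$ equals $D_{F,H}$ for some compact, unitary and faithful $F$ with Cartan subspace $H$.
\end{mainthm}

For $nm>0$, Theorems \ref{thm_A} and \ref{thm_C} classify the duality groups of finite covolume attached to Cartan subspaces. The algebras in Theorem \ref{thm_C} need not be modular invariant. Among modular invariant theories we realize every congruence subgroup only up to commensurability (Proposition \ref{prop_modular_real}), and we leave the exact realization open.

\begin{center}{0.3. \bf Method}\end{center}

The main point is the upper bound on $D_{F,H}$. Dualities act unitarily on the neutral subalgebra $\Om^0$, so infinite index would give dualities outside $\Ga_{F,H}$ which act almost trivially there. By crossing symmetry, such dualities produce states of very small energy in $\Om$. A second use of crossing symmetry shows that states of arbitrarily small positive energy would force a current in $\Om^0$, against the maximality of $H$.

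That light fields give rise to currents is an idea from the study of degenerating families of theories, due to Kontsevich and Soibelman \cite{KS} and Ooguri and Wang \cite{OW}. We prove the form we need directly from the axioms of \cite{M2}.

\begin{center}{\bf Outline}\end{center}

Section 1 concerns unitarity. In Section 2 we construct the dualities in $\Ga_{F,H}$, and in Section 3 we prove that $\Om$ has a spectral gap. Theorems \ref{thm_A}, \ref{thm_B} and \ref{thm_C} are proved in Sections 4, 5 and 6.

\section{Unitarity and the vacuum space}

In this section, we recall what we need from \cite{M2} and transfer unitarity between $F$ and $\Om$. We use the definitions and axiom labels of that paper. Isomorphisms preserve the $\R^2$-grading. The \emph{energy} of a vector of weight $(t,\td)$ is $t+\td$. Compactness means that the weights are bounded below and that the states below any given energy span a finite-dimensional space.

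\subsection{The vacuum space}
Let $(F,H,p_0)$ be a positive full $\mathcal H$-conformal vertex algebra. We write $(-,-)$ for the form of signature $(n,m)$ on $H$. A point $p\in P_>(H)$ is an orthogonal projection with positive-definite image and negative-definite kernel. It defines a positive form $(x,y)_p=(x,(2p-1)y)$ with norm $|x|_p$.

The vacuum space $(\Om,\hY)$ is a generalized full conformal vertex algebra \cite[Theorem 5.3, Corollary 5.5]{M2}. Conversely, any such algebra with weights bounded below gives full $\mathcal H$-conformal vertex algebras
\[
F_p=G_{H,p}\otimes_{\Delta H}\Om=\bigoplus_{\al\in H}M_{H,p}(\al)\otimes\Om^\al
\]
with vacuum space $\Om$, and $F_{p_0}\cong F$ \cite[Theorems 4.14, 5.8]{M2}. Here $M_{H,p}(\al)$ is the Fock space on which $h(0)=(h,\al)_p$. A vector of oscillator level $N\geq0$ above $\Om^\al_{t,\td}$ has energy
\begin{equation}\label{eq_energy}
N+t+\td+\tfrac12|\al|_p^2.
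\end{equation}
Identifying the Fock spaces with one another, we have for $a\in\Om^\al$
\begin{equation}\label{eq_factor}
Y(a,1)=E^-(\al)E^+(\al)\otimes\hY(a,1),\qquad
E^\pm(\al)=\exp\Bigl(\mp\sum_{k\geq1}\frac{\al(\pm k)}{k}\Bigr).
\end{equation}
We use the following two facts. The first is contained in \cite[Theorem 5.8]{M2}, and the second is axiom (GFV5) at $(z_1,z_2)=(1,x)$.
\begin{enumerate}
\item[(E)] Isomorphisms $\varphi:F_p\to F_{p'}$ with $\varphi(H)=H$ correspond to automorphisms $(\psi,\si)$ of $\Om$ with $\si p\si^{-1}=p'$, and $\si=\varphi|_H$.
\item[(A)] For homogeneous $a_1,a_2,a_3\in\Om$ and $u$ in the graded dual, there is a real analytic function $f$ on $(0,1)$ such that $u(\hY(a_1,1)\hY(a_2,x)a_3)$ converges absolutely to $f(x)$ for $x$ near $0$, and $u(\hY(\hY(a_1,1-x)a_2,x)a_3)$ converges absolutely to $f(x)$ for $x$ near $1$.
\end{enumerate}

\subsection{Unitarity}\label{sec_unitary}
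Let $X$ be a full conformal vertex algebra, or a generalized one, with finite-dimensional homogeneous components and with weights bounded below in each charge. We write $L(k),\Ld(k)$ for its own Virasoro operators. Set $a\cdot b=Y(a,1)b$, an element of the direct product of the homogeneous components.

We call $X$ \emph{unitary} if its neutral component of weight $(0,0)$ is $\C\va$ and it has an inner product, antilinear in the first variable, for which $\|\va\|=1$, the homogeneous components are orthogonal, and:
\begin{enumerate}
\item[U1)] $L(k)^\dagger=L(-k)$ and $\Ld(k)^\dagger=\Ld(-k)$;
\item[U2)] for each $a\in X$ there is $a^*\in X$ with $\langle u,a\cdot v\rangle=\langle a^*\cdot u,v\rangle$ for all $u,v\in X$.
\end{enumerate}
Simple unitary VOAs \cite{DL} and simple unitary full VOAs \cite{AMT} satisfy these conditions, with $a^*=e^{L(1)+\Ld(1)}(-1)^{L(0)-\Ld(0)}\phi(a)$ for their antilinear involution $\phi$.

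Since $a\cdot\va=e^{L(-1)+\Ld(-1)}a$, the vector $a^*$ is unique and $a^{**}=a$. By (U1), all weights are non-negative, and a non-zero vector of weight $(t,\td)$ is killed by $L(-1)$ if and only if $t=0$. A homogeneous vector is \emph{quasi-primary} if it is killed by $L(1)$ and $\Ld(1)$. By the commutator formula \cite[Lemmas 3.11, 4.7]{M2}, the conditions $L(0)a=ta$ and $L(1)a=0$ are together equivalent to
\begin{equation}\label{eq_qp}
[L(0)-L(-1),Y(a,1)]=tY(a,1)=[L(1)-L(0),Y(a,1)].
\end{equation}
Taking adjoints exchanges the two equalities. Hence $*$ preserves the quasi-primary vectors of each weight.

Let $F$ be compact and unitary. The \emph{currents} $\g=F_{1,0}\oplus F_{0,1}$ form a Lie algebra under $[x,y]=x(0)y$, and their zero modes are derivations of $F$ \cite[Lemmas 3.11, 3.13]{M2}. Let $H_l\subset F_{1,0}$ and $H_r\subset F_{0,1}$ be real abelian subspaces whose elements are \emph{Hermitian}, that is, $h^*=h$. Then $h(k)^\dagger=h(-k)$, and $H=H_l\oplus H_r$ makes $F$ a positive full $\mathcal H$-conformal vertex algebra. This is our setting throughout.

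\begin{lem}\label{lem_unitary}
The vacuum space $\Om$ is unitary. Conversely, for any unitary generalized full conformal vertex algebra $\Om$ and any $p\in P_>(H)$, the algebra $F_p$ is unitary and $H$ is Hermitian. If one $F_p$ is compact, then all are.
\end{lem}
\begin{proof}
A vector $a\in F$ lies in $\Om^\al$ if and only if $[h(k),Y(a,1)]=(h,\al)_{p_0}Y(a,1)$ for all $h\in H$ and $k\in\Z$. Taking adjoints gives $a^*\in\Om^{-\al}$. By \eqref{eq_factor}, $\hY(a,1)$ is the compression of $Y(a,1)$ to $\Om$, so (U2) holds in $\Om$. The Virasoro operators of $\Om$ are those of $F$ minus those of the Heisenberg algebra, so (U1) holds.

Conversely, give $F_p$ the product inner product with $h(k)^\dagger=h(-k)$. Then (U1) holds. Let $\mathcal A$ be the space of $a\in F_p$ for which $a^*$ exists. It contains $\Om$ by \eqref{eq_factor}, since $E^\pm(\al)^\dagger=E^\mp(-\al)$. For $a\in\mathcal A$ and $h\in H$, take adjoints in
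\begin{align*}
Y(L(-1)a,1)&=[L(-1),Y(a,1)],\\
Y(h(-1)a,1)&=\sum_{k<0}h(k)Y(a,1)+Y(a,1)\sum_{k\geq0}h(k).
\end{align*}
This gives $(L(-1)a)^*=-(L(-1)+2L(0)+L(1))a^*$ and $(h(-1)a)^*=(h(-1)+h(0))a^*$. So $\mathcal A$ is stable under $h(-1)$, $L(-1)$ and likewise $\Ld(-1)$, hence under all $h(-k)$ with $k\geq1$. Thus $\mathcal A=F_p$, and $h^*=h$.

As in \cite[Proposition 6.3]{M2}, the last claim follows from \eqref{eq_energy}, since $t,\td\geq0$ and the norms $|\cdot|_p$ are equivalent.
\end{proof}

Set $C=\Om^0$. The centralizer of $H$ in $\g$ is $H_\C\oplus C_{1,0}\oplus C_{0,1}$, and $*$ preserves each summand. Hence $H$ is a Cartan subspace if and only if
\begin{equation}\label{eq_cartan}
C_{1,0}=C_{0,1}=0.
\end{equation}
This condition does not depend on $p$. Under it, $F$ is faithful if and only if $M$ spans $H$, because a current with vanishing zero mode centralizes $H$.

The next lemma is a polar decomposition. For VOAs, compare the appendix of \cite{CGGH}.

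\begin{lem}\label{lem_polar}
If $H$ is a Cartan subspace, each $\si\in D_{F,H}$ lifts to a unitary automorphism of $\Om$. Unitary automorphisms commute with $*$ and with the Virasoro operators.
\end{lem}
\begin{proof}
Let $(\psi,\si)$ be an automorphism, $\om$ the chiral conformal vector of $\Om$, and $\om'=\psi\om$. As $\psi$ preserves weights, $\om'(1)=L(0)$. We have $L(1)\om'\in C_{1,0}=0$ and $L(2)\om'\in\C\va$, so skew-symmetry gives $2\om=\om'(1)\om=\om(1)\om'=2\om'$. Hence $\psi$ commutes with the $L(k)$, and likewise with the $\Ld(k)$. So does $\chi=(\psi^\dagger)^{-1}$.

Taking adjoints in $\psi\hY(a,1)\psi^{-1}=\hY(\psi a,1)$ gives $\chi\hY(a^*,1)\chi^{-1}=\hY((\psi a)^*,1)$. Applying this to $\va$, we get $\chi(a^*)=(\psi a)^*$. Thus $(\chi,\si)$ is an automorphism, and $\psi$ commutes with $*$ if it is unitary.

Now $P=\psi^\dagger\psi$ is an automorphism which preserves each homogeneous component and is positive on it. The vertex operators multiply its eigenvalues, so $P^{-1/2}$ is an automorphism too. Then $\psi P^{-1/2}$ is a unitary lift of $\si$.
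\end{proof}

\section{Dualities from the lattice}

In this section, we show that $\Ga_{F,H}\subset D_{F,H}$. The construction extends the lifting of lattice isometries in \cite{FLM}; for the chiral setting see \cite{M1,MR}.

\begin{lem}\label{lem_lattice}
$\La$ is a discrete even subgroup of $H$, and $(\La,M)\subset\Z$. There are bijections $\ell_\la$ of $\Om$, for $\la\in\La$, mapping $\Om^\al_{t,\td}$ onto $\Om^{\al+\la}_{t,\td}$, such that $\ell_0=1$, $\ell_\la\ell_\mu=\epsilon(\la,\mu)\ell_{\la+\mu}$ with $\epsilon(\la,\mu)\in\C^\times$, and
\begin{equation}\label{eq_shift}
\hY(\ell_\la a,\uz)=\ell_\la\hY(a,\uz)=(-1)^{(\la,\al)}\hY(a,\uz)\ell_\la\qquad(a\in\Om^\al).
\end{equation}
Moreover, $\epsilon(\la,\mu)=(-1)^{(\la,\mu)}\epsilon(\mu,\la)$.
\end{lem}
\begin{proof}
Let $0\neq e\in\Om^\la_{0,0}$. It is killed by $L(-1)$ and $\Ld(-1)$, so $\ell_e=\hY(e,\uz)$ is constant. Apply (A) with $a_1=e$. Both series have a single term, and we get $\hY(\ell_ea,\uz)=\ell_e\hY(a,\uz)$. Hence $\ell_{e^*}\ell_e=\ell_{e^*\cdot e}=\|e\|^2$, and similarly $\ell_e\ell_{e^*}=\|e^*\|^2$. So $\ell_e$ is bijective, $\La$ is a group, and $\dim\Om^\la_{0,0}=1$. Choose one $e$ for each $\la$ and put $\ell_\la=\ell_e$.

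The group $\La$ is discrete by compactness and \eqref{eq_energy}, and even by (GFV2). Since $\ell_\la$ is injective and constant, (GFV1) gives $(\la,\al)\in\Z$ for every charge $\al$. The first and third lines of (GFV5) now give the second equality of \eqref{eq_shift}. Its case $a\in\Om^\mu_{0,0}$ is the last claim.
\end{proof}

\begin{prop}\label{prop_lower}
$\Ga_{F,H}$ is a normal subgroup of $D_{F,H}$.
\end{prop}
\begin{proof}
It is clear that $\Ga_{F,H}$ is a group preserving $M$. Let $\si\in\Ga_{F,H}$ and $d=\si-1:M\to\La$. The function $c(\al,\be)=(-1)^{(\al,d\be)}\epsilon(d\al,d\be)$ is a normalized $2$-cocycle on $M$. It is symmetric, because
\[
(\al,d\be)+(d\al,\be)+(d\al,d\be)=(\si\al,\si\be)-(\al,\be)=0.
\]
As $\C^\times$ is divisible, there is $\eta:M\to\C^\times$ with $\eta(\al)\eta(\be)c(\al,\be)=\eta(\al+\be)$. Define $\psi=\eta(\al)\ell_{d\al}$ on $\Om^\al$. For $a\in\Om^\al$ and $b\in\Om^\be$, equation \eqref{eq_shift} gives
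\[
\hY(\psi a,\uz)\psi b=\eta(\al)\eta(\be)c(\al,\be)\,\ell_{d(\al+\be)}\hY(a,\uz)b=\psi\hY(a,\uz)b.
\]
So $(\psi,\si)$ is an automorphism. Finally, $D_{F,H}$ preserves $M$ and $\La$, and $\Ga_{F,H}$ is the kernel of its action on $M/\La$.
\end{proof}

Write $\La_\R$ for the real span of $\La$. We can choose a $\Q$-structure $H_\Q\supset\La$ on which the form is rational: split $\La\otimes\Q$ into its radical and a non-degenerate part, complete the radical to a hyperbolic space orthogonal to that part, and take an orthogonal basis of norms $\pm1$ in the remaining complement. Let $\G\subset O(H_\Q)$ be the $\Q$-group fixing $\La^\perp$ pointwise.

\begin{lem}\label{lem_finite_set}
Suppose that $M$ spans $H$. Then $\Ga_{F,H}$ is an arithmetic subgroup of $\G$, and there is a finite set $S$ of charges with
\begin{equation}\label{eq_S}
\Ga_{F,H}=\{\si\in O(H)\mid\si\La=\La,\ (\si-1)S\subset\La\}.
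\end{equation}
\end{lem}
\begin{proof}
Let $\pi:H\to\Hom(\La,\R)$ be given by the form. Its kernel is $\La^\perp$, and $\pi(M)$ has finite index in $\Hom(\La,\Z)$. For $\si\in O(H)$ we have $\operatorname{im}(\si-1)=\ker(\si-1)^\perp$. Thus $(\si-1)H\subset\La_\R$ if and only if $\si\in\G(\R)$, and then $\si-1$ factors through $\pi$. It follows that \eqref{eq_S} holds for every subset $S$ which spans $H$ and whose image generates $\pi(M)$.

We may take for $S$ a finite set of charges. We may also take a lattice $K\subset H_\Q$ of full rank with $\La\subset K$ and $\pi(K)=\pi(M)$. This second choice shows that $\Ga_{F,H}\subset\G(\R)\cap GL(K)$. It also shows that $\Ga_{F,H}$ contains the elements of this group which are congruent to $1$ modulo $[K\cap\La_\R:\La]$.
\end{proof}

\section{Crossing symmetry and the spectral gap}

In this section, we write the crossing equation of $\Om$ as an identity between inner products, and use it to exclude states of small positive energy.

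\subsection{The crossing equation}
For $\xi,\xi'$ in the direct product of the components of $\Om^\al$ and $0<x<1$, set
\[
\langle\xi,\xi'\rangle_x=\sum_{h,\h}\langle\xi_{h,\h},\xi'_{h,\h}\rangle x^{h+\h},\qquad\|\xi\|_x^2=\langle\xi,\xi\rangle_x.
\]
Set $k_h(x)=x^h\,{}_2F_1(h,h;2h;x)$ for $h>0$, and $k_0=1$. Let $O$ run over an orthonormal basis of quasi-primary vectors of $C$ which includes $\va$, and write $(h,\h)$ for the weight of $O$. For a quasi-primary $a\in\Om$, put $c_a(O)=\langle O,a^*\cdot a\rangle$. Thus $c_a(\va)=\|a\|^2$.

\begin{lem}\label{lem_crossing}
Let $a\in\Om^\al$ and $b\in\Om^\be$ be quasi-primary of the same weight, with energy $\Delta$. Then $c_{a^*}(O)=(-1)^{h-\h}c_a(O)$, and for $0<x<1$,
\begin{align}
\langle b^*\cdot b,a^*\cdot a\rangle_x&=\sum_Oc_a(O)\overline{c_b(O)}\,k_h(x)k_\h(x),\label{eq_blocks}\\
\|a\cdot b^*\|_x^2&=\Bigl(\frac{x}{1-x}\Bigr)^{2\Delta}\langle b^*\cdot b,a^*\cdot a\rangle_{1-x}.\label{eq_crossing}
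\end{align}
All these series converge absolutely.
\end{lem}
\begin{proof}
The non-zero vectors $L(-1)^i\Ld(-1)^jO$ form an orthogonal basis of $C$, with squared norms $i!\,(2h)_i\,j!\,(2\h)_j$, where $(h)_i$ is the rising factorial. By \eqref{eq_qp}, $\xi=a^*\cdot a$ satisfies $L(1)\xi=L(0)\xi$ and $\Ld(1)\xi=\Ld(0)\xi$. Hence, summing over this basis,
\begin{equation}\label{eq_ope}
a^*\cdot a=\sum_{O,i,j}c_a(O)\frac{(h)_i}{i!\,(2h)_i}\frac{(\h)_j}{j!\,(2\h)_j}L(-1)^i\Ld(-1)^jO.
\end{equation}
This gives \eqref{eq_blocks} as an identity of formal series.

Pair the skew-symmetry formula \cite[Proposition 4.4]{M2} with a quasi-primary vector, so that the exponential drops out. If $a$ has weight $(t,\td)$, we obtain
\[
\langle O,a\cdot a^*\rangle=(-1)^{h-\h-(\al,\al)-2(t-\td)}\langle O,a^*\cdot a\rangle.
\]
Since $(\al,\al)+2(t-\td)$ is even by (GFV2), this is the first claim. In the same way,
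\[
\langle b^*,O\cdot b^*\rangle=(-1)^{h-\h}\langle b^*,b^*\cdot O\rangle=(-1)^{h-\h}\langle b\cdot b^*,O\rangle=\overline{c_b(O)}.
\]
So $\langle b^*,\hY(O,\uz)b^*\rangle=\overline{c_b(O)}\,z^{-h}\bar z^{-\h}$.

Apply (A) with $u=\langle b^*,-\rangle$ and $(a_1,a_2,a_3)=(a^*,a,b^*)$. The first series is $x^{-2\Delta}\|a\cdot b^*\|_x^2$. In the second, put $w=1-x$ and insert \eqref{eq_ope}. As $L(-1)$ and $\Ld(-1)$ act on vertex operators by differentiation, the contribution of $O$ is
\[
w^{-2\Delta}c_a(O)\overline{c_b(O)}\Bigl(\frac wx\Bigr)^{h+\h}{}_2F_1\Bigl(h,h;2h;-\frac wx\Bigr)\,{}_2F_1\Bigl(\h,\h;2\h;-\frac wx\Bigr),
\]
where a factor of weight zero is read as $1$. By Pfaff's transformation this equals $w^{-2\Delta}c_a(O)\overline{c_b(O)}k_h(w)k_\h(w)$. An absolutely convergent series in non-negative powers of $w/(1-w)$ may be re-expanded in $w$ when $w$ is small. Thus the function $f$ of (A) equals $x^{-2\Delta}\|a\cdot b^*\|^2_x$ near $0$, and $w^{-2\Delta}\langle b^*\cdot b,a^*\cdot a\rangle_w$ near $1$.

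The series $\|a\cdot b^*\|_x^2$ has non-negative coefficients and discrete exponents. By Landau's theorem \cite{HR}, its radius of convergence is a singular point of its sum. As $f$ is analytic on $(0,1)$, the series converges there. The same then holds for $\|a^*\cdot a\|^2_x$ and $\|b^*\cdot b\|_x^2$, and for \eqref{eq_blocks} by the Cauchy--Schwarz inequality. Now \eqref{eq_crossing} follows by analytic continuation.
\end{proof}

\subsection{The gap}
Compactness of $F$ does not bound the positive energies of $\Om$ away from zero, since the charge in \eqref{eq_energy} may be large. Maximality of $H$ does.

\begin{prop}\label{prop_gap}
If $H$ is a Cartan subspace, there is $\varepsilon>0$ such that $\Om^\al_{t,\td}=0$ for all $\al\in H$ whenever $0<t+\td<\varepsilon$.
\end{prop}
\begin{proof}
Suppose that there are homogeneous unit vectors $a_j\in\Om$ with energies $0<\Delta_j\to0$. They are quasi-primary once $\Delta_j<1$. Let $\Sigma$ be the set of weights of $C$ other than $(0,0)$. It has finitely many elements below any energy; let $\delta>0$ be a lower bound for their energies. By Lemma \ref{lem_crossing},
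\[
\|a_j\cdot a_j^*\|_x^2=\|a_j^*\cdot a_j\|_x^2=1+2\Delta_j\phi_j(x),\qquad
\phi_j=\sum_{(h,\h)\in\Sigma}P_j(h,\h)k_hk_\h,
\]
with $P_j\geq0$. With $r=x/(1-x)$, equation \eqref{eq_crossing} becomes
\begin{equation}\label{eq_phi}
\phi_j(x)=\frac{r^{2\Delta_j}-1}{2\Delta_j}+r^{2\Delta_j}\phi_j(1-x).
\end{equation}

\emph{Passing to a limit.} Differentiating at $x=\frac12$ gives $\phi_j'(\frac12)=2+4\Delta_j\phi_j(\frac12)$. Since $\phi_j$ is a non-negative combination of powers $x^E$ with $E\geq\delta$, we also have $\phi_j'(\frac12)\geq2\delta\phi_j(\frac12)$. Hence $\phi_j(\frac12)\leq(\delta-2\Delta_j)^{-1}$ for large $j$. By monotonicity and \eqref{eq_phi}, the sequence $\phi_j(x)$ is bounded for each $x\in(0,1)$.

Pass to a subsequence along which every $P_j(h,\h)$ has a limit $P(h,\h)$. For $x<y<1$, the terms of $\phi_j(x)$ with $h+\h>T$ sum to at most $(x/y)^T\phi_j(y)$. So $\phi_j$ converges pointwise to $\phi=\sum_\Sigma P(h,\h)k_hk_\h$, and $\phi(x)=\log r+\phi(1-x)$. Writing $\ell=-\log(1-x)$, we obtain
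\begin{equation}\label{eq_asymptotic}
\phi(x)=\ell+o(1)\qquad(x\to1).
\end{equation}

\emph{The limit requires a current.} For $h>0$ put $\gamma_h=\Gamma(2h)/\Gamma(h)^2$. Then $k_h(x)\sim\gamma_h\ell$ as $x\to1$. A term of $\phi$ with $h,\h>0$ would grow like $\ell^2$, which \eqref{eq_asymptotic} forbids. As $h-\h\in\Z$ on $\Sigma$, condition \eqref{eq_cartan} leaves
\[
\phi=\sum_{N\geq2}P_Nk_N,\qquad P_N\geq0.
\]
Dividing by $\ell$ and using Fatou's lemma, we get $\sum P_N\gamma_N\leq1$. Euler's integral
\[
\frac{k_N(x)}{\gamma_N}=\int_0^1\Bigl(\frac{xs(1-s)}{1-xs}\Bigr)^N\frac{ds}{s(1-s)}
\]
is decreasing in $N$. Therefore
\[
\phi(x)\leq\frac{k_2(x)}{\gamma_2}=\frac{2-x}{x}\,\ell-2=\ell-2+o(1),
\]
which contradicts \eqref{eq_asymptotic}.
\end{proof}

\section{Arithmeticity}

In this section, we prove Theorem \ref{thm_A}. We assume that $F$ is faithful and, until Section \ref{sec_nonmax}, that $H$ is a Cartan subspace.

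\subsection{Finiteness of the index}

\begin{lem}\label{lem_rigid}
Let $(\psi_j,\tau_j)$ be unitary automorphisms of $\Om$ such that $\psi_j\to1$ on each homogeneous component of $C$. If $\Om^\al\neq0$, then $\tau_j\al-\al\in\La$ for all large $j$.
\end{lem}
\begin{proof}
Let $b\in\Om^\al$ be a homogeneous unit vector of least energy $\Delta$. Then $b$ and $a_j=\psi_jb$ are quasi-primary, and $a_j^*\cdot a_j=\psi_j(b^*\cdot b)$ by Lemma \ref{lem_polar}. By \eqref{eq_crossing} and dominated convergence,
\[
\|a_j\cdot b^*\|_x^2=\Bigl(\frac{x}{1-x}\Bigr)^{2\Delta}\langle b^*\cdot b,\psi_j(b^*\cdot b)\rangle_{1-x}\longrightarrow\|b\cdot b^*\|_x^2
\]
for each $x\in(0,1)$. The limit is at least $1$, which is the contribution of the vacuum.

The components of $a_j\cdot b^*$ have charge $\tau_j\al-\al$. If this is not in $\La$, they have energy at least $\varepsilon$ by Proposition \ref{prop_gap}, and so $\|a_j\cdot b^*\|^2_x\leq(2x)^\varepsilon\|a_j\cdot b^*\|^2_{1/2}$ for $x<\frac12$. If this happened for infinitely many $j$, we would get $1\leq(2x)^\varepsilon\|b\cdot b^*\|_{1/2}^2$, which is false for small $x$.
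\end{proof}

\begin{thm}\label{thm_index}
$\Ga_{F,H}$ has finite index in $D_{F,H}$.
\end{thm}
\begin{proof}
Suppose that $\si_1,\si_2,\ldots\in D_{F,H}$ lie in distinct cosets, and choose unitary lifts $\chi_j$. The algebra $C$ has countably many homogeneous components, all finite-dimensional. After passing to a subsequence, the $\chi_j$ converge on each of them. So Lemma \ref{lem_rigid} applies to $\psi_j=\chi_j^{-1}\chi_{j+1}$ and $\tau_j=\si_j^{-1}\si_{j+1}$. For the finite set $S$ of Lemma \ref{lem_finite_set}, it gives $(\tau_j-1)S\subset\La$ when $j$ is large. Then $\tau_j\in\Ga_{F,H}$, a contradiction.
\end{proof}

With Proposition \ref{prop_lower} and Lemma \ref{lem_finite_set}, this proves Theorem \ref{thm_A}(1). Part (2) is contained in the following corollary.

\begin{cor}\label{cor_volume}
If $\La$ has full rank, then $D_{F,H}$ is a congruence subgroup, and
\[
\ker\bigl(O(\La)\to\Aut(\La^\vee/\La)\bigr)\subset D_{F,H}\subset O(\La).
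\]
For $nm>0$, the space \eqref{eq_double} has finite volume if and only if $\La$ has full rank and is not isotropic of rank two. It is compact if and only if $\La$ has full rank and is anisotropic.
\end{cor}
\begin{proof}
Let $\La$ have full rank. The inclusions follow from $M\subset\La^\vee$. The kernel contains every $\si\in O(\La)$ which is congruent to $1$ modulo the exponent of $\La^\vee/\La$. By \cite{BH}, $O(\La)$ has finite covolume unless $\La$ is isotropic of rank two, and is cocompact exactly when $\La$ is anisotropic.

If $\La$ has smaller rank, then $\Ga_{F,H}$ fixes a non-zero vector of $\La^\perp$. For $n+m\geq3$, the group $SO(n,m)^0$ is semisimple, has no compact factor, and fixes no non-zero vector. So $\Ga_{F,H}$ has infinite covolume by the Borel density theorem \cite{Bo}. For $n=m=1$, the stabilizer of a non-zero vector is finite, with the same conclusion. By Theorem \ref{thm_index}, $D_{F,H}$ has infinite covolume as well.
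\end{proof}

\subsection{Forgetting the currents}

\begin{lem}\label{lem_conjugate}
For any isomorphism $\varphi:F_p\to F_{p'}$, there is an isomorphism $\varphi':F_p\to F_{p'}$ with $\varphi'(H)=H$ which agrees with $\varphi$ on $H\cap\varphi^{-1}(H)$.
\end{lem}
\begin{proof}
Let $\mathfrak z$ be the centralizer of $H\cap\varphi(H)$ in the Lie algebra of currents of $F_{p'}$. Its abelian subalgebras $H_\C$ and $\varphi(H_\C)$ act diagonalizably, and are self-centralizing by \eqref{eq_cartan}. So they are Cartan subalgebras of $\mathfrak z$, and are conjugate under a product of maps $\exp(\operatorname{ad}x)$ with $x\in\mathfrak z$. These maps extend to the automorphisms $\exp x(0)$ of $F_{p'}$, which fix $H\cap\varphi(H)$ pointwise. Composing $\varphi$ with them, we obtain $\varphi'$ with $\varphi'(H_\C)=H_\C$. Since $M$ spans $H$, the elements of $H$ are exactly those elements of $H_\C$ whose zero modes have real spectrum. Hence $\varphi'(H)=H$.
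\end{proof}

By (E) and Lemma \ref{lem_conjugate}, $F_p\cong F_{p'}$ if and only if $p$ and $p'$ lie in one orbit of $D_{F,H}$. With Lemma \ref{lem_unitary}, this proves Theorem \ref{thm_A}(3).

\subsection{Non-maximal spaces of currents}\label{sec_nonmax}
As usual, a subgroup of $O(H)$ is \emph{arithmetic} if it is commensurable with $\rho(\G'(\Z))$, for some linear $\Q$-group $\G'$ and some algebraic homomorphism $\rho:\G'(\R)\to O(H)$ with compact kernel.

Let $H$ now be arbitrary. Extend it to a Cartan subspace $\tilde H=H\oplus H'$, where $H'=H'_l\oplus H'_r$ is orthogonal to $H$. Set $B=O(H)\times O(H'_l)\times O(H'_r)$. The following theorem completes the proof of Theorem \ref{thm_A}.

\begin{thm}\label{thm_nonmax}
$D_{F,H}$ is the image of $D_{F,\tilde H}\cap B$ in $O(H)$. It is arithmetic, and is a lattice in the group of real points of its Zariski closure.
\end{thm}
\begin{proof}
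Let $p'$ be the projection of $H'$ onto $H'_l$. We have $G_{\tilde H,p\oplus p'}=G_{H,p}\otimes G_{H',p'}$. Hence the vacuum space of $F_{p\oplus p'}$ with respect to $H$ does not depend on $p$, and $F_{p\oplus p'}$ is the deformation $F_p$ along $H$.

By (E), an isometry $\si$ lies in $D_{F,H}$ if and only if it extends to an isomorphism $F_{p_0\oplus p'}\to F_{\si p_0\si^{-1}\oplus p'}$. By Lemma \ref{lem_conjugate}, such an isomorphism can be chosen to preserve $\tilde H$. Its restriction to $\tilde H$ then lies in $D_{F,\tilde H}$, preserves $H'$, and commutes with $p'$ there, so it lies in $B$. Conversely, each element of $D_{F,\tilde H}\cap B$ gives such an isomorphism by (E). This proves the first claim.

Let $\G$ be the group of Lemma \ref{lem_finite_set} for $\tilde H$, and let $\G'\subset\G$ be the Zariski closure of $\Ga'=\Ga_{F,\tilde H}\cap B$. It is defined over $\Q$, as $\Ga'$ consists of rational points, and $\G'(\R)\subset B$. Thus $\Ga'=\Ga_{F,\tilde H}\cap\G'(\R)$ is commensurable with $\G'(\Z)$. The restriction $\rho:\G'(\R)\to O(H)$ has compact kernel, and $\rho(\Ga')$ has finite index in $D_{F,H}$ by Theorem \ref{thm_index}. So $D_{F,H}$ is arithmetic.

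A $\Q$-character takes only the values $\pm1$ on an arithmetic group. By Zariski density, the identity component of $\G'$ has no non-trivial $\Q$-character. Hence $\Ga'$ is a lattice in $\G'(\R)$ by \cite{BH}, and $\rho(\Ga')$ is a lattice in $\rho(\G'(\R))$. The latter has finite index in the group of real points of its Zariski closure.
\end{proof}

\section{Modular invariant theories}

In this section, we prove Theorem \ref{thm_B}. Let $H$ be a Cartan subspace of $F$; we do not assume faithfulness. For $\operatorname{Im}\tau>0$, $q=e^{2\pi i\tau}$ and $u=u_l+u_r\in H_\C$, set
\[
Z(\tau,u)=\sum_\al e^{2\pi i(u,\al)}\operatorname{tr}_{F^\al}q^{L(0)-c/24}\bar q^{\,\Ld(0)-\bar c/24},
\]
where $F^\al$ is the subspace of charge $\al$. We call $(F,H)$ \emph{modular invariant} if this series converges absolutely and
\begin{equation}\label{eq_modular}
Z\Bigl(-\frac1\tau,\frac{u_l}{\tau}+\frac{u_r}{\bar\tau}\Bigr)=\exp\Bigl(\pi i\frac{(u_l,u_l)}{\tau}+\pi i\frac{(u_r,u_r)}{\bar\tau}\Bigr)Z(\tau,u).
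\end{equation}
This is the usual transformation law of a partition function with chemical potentials. It is well known in physics to give spectral flow when the charges are quantized; for its use without quantization, see \cite{BOSW}. Here quantization comes from the gap.

\begin{lem}\label{lem_flow}
Assume \eqref{eq_modular}. If $v_j\in H$ and $e^{2\pi i(v_j,\al)}\to1$ for every $\al\in M$, then $\dist(v_j,\La)\to0$.
\end{lem}
\begin{proof}
For $s>0$ and $v\in H$, put $\tau=is$ and $u=\tau v_l+\bar\tau v_r$ in \eqref{eq_modular}. By \eqref{eq_energy},
\[
e^{-\pi s(c+\bar c)/12}Z(i/s,v)=T_v(s):=\sum\exp\Bigl(-2\pi s\bigl(N+t+\td+\tfrac12|\al+v|_{p_0}^2\bigr)\Bigr),
\]
where the sum runs over a homogeneous basis of $F$. Dominated convergence on the left gives $T_{v_j}(s)\to T_0(s)\geq1$ for each $s$.

Let $E_j$ be the infimum of $t+\td+\frac12|\al+v_j|^2_{p_0}$ over the non-zero spaces $\Om^\al_{t,\td}$. For $s\geq1$ we have $T_{v_j}(s)\leq e^{-2\pi(s-1)E_j}T_{v_j}(1)$. Letting $j\to\infty$ and then $s\to\infty$ shows that $E_j\to0$. By Proposition \ref{prop_gap}, states with $t+\td<\varepsilon$ have $\al\in\La$. The claim follows.
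\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Let $v\in H$. As $M$ is countable, $\Hom(M,U(1))$ is a compact metrizable group. So there are integers $k_j\geq1$ with $e^{2\pi ik_j(v,\al)}\to1$ for all $\al\in M$. By Lemma \ref{lem_flow},
\[
k_j\dist(v,\La_\R)\leq\dist(k_jv,\La)\to0.
\]
Hence $v\in\La_\R$, and $\La$ has full rank. Since $\La\subset M\subset\La^\vee$, the group $M$ is a lattice of full rank, so $F$ is faithful. Applied to constant sequences, the lemma gives $M^\vee\subset\La$, and therefore $M=\La^\vee$. The claim on the volume follows from Corollary \ref{cor_volume}; if $nm=0$, the space is a point.
\end{proof}

\section{Realization of congruence subgroups}

In this section, we prove Theorem \ref{thm_C}. We couple a lattice theory to a VOA which has no currents and whose automorphism group is known.

\subsection{Exact realization}

\begin{lem}\label{lem_U}
Let $A$ be a finite abelian group and $G\subset\Aut A$ a subgroup. There is a unitary VOA $U$ with $U_1=0$ and an orthogonal algebra grading $U=\bigoplus_{\gamma\in A}U^\gamma$ with all $U^\gamma\neq0$, having the following property. An element $s\in\Aut A$ lies in $G$ if and only if some $g\in\Aut U$ satisfies $gU^\gamma=U^{s\gamma}$ for all $\gamma$.
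\end{lem}
\begin{proof}
Let $\hat A$ be the dual group and $E=\hat A\rtimes G$. By Frucht's theorem \cite{Fr}, $E$ is the automorphism group of a finite connected simple graph. Let $J$ be its adjacency matrix, and $Q$ the lattice with Gram matrix $4(kI+J)$ for a large integer $k$. The minimal vectors of $Q$ are the basis vectors and their negatives, of norm $4k>8$. So every isometry is a signed permutation, and its signs agree because the graph is connected. Thus $O(Q)=\{\pm1\}\times E$.

The unitary lattice VOA $V_Q$ \cite{DL} can be defined with the trivial cocycle, so $O(Q)$ acts on it unitarily. Let $U=V_Q^+$ be the fixed subalgebra of $-1$. Then $U_1=0$. Shimakura \cite{Sh} proved that, for an even lattice without roots which is not obtained by Construction B, every automorphism of $V_Q^+$ comes from $O(\hat Q)=\Hom(Q,\pm1).O(Q)$. Lattices obtained by Construction B contain vectors of norm $8$, and $Q$ does not. Hence
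\[
\Aut U=\Hom(Q,\pm1)\rtimes E.
\]
Let $U^\gamma$ be the eigenspaces of $\hat A$. They are non-zero, as $U$ is simple and the action is faithful \cite{DM}. Each $s\in G$ maps $U^\gamma$ to $U^{s\gamma}$. Conversely, if $gU^\gamma=U^{s\gamma}$ for all $\gamma$, then $g$ normalizes $\hat A$ and acts on it by the contragredient of $s$. The image of $g$ in $E$ acts on $\hat A$ in the same way, so $s\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Let $\Ga\subset O(K)$ be a congruence subgroup. It is the preimage of a subgroup $G\subset\Aut A$, where $A=K/NK$. Take $U$ as in Lemma \ref{lem_U}, and let $H=K\otimes\R$. Let $\C[\hat K]=\bigoplus\C e_\al$ be the twisted group algebra, with a cocycle of values $\pm1$. Set
\[
\Om=\bigoplus_{\al\in K}\C e_\al\otimes U^{\al+NK}\subset\C[\hat K]\otimes U.
\]
This is a generalized full conformal vertex algebra by \cite[Propositions 4.12, 5.11]{M2}. It is unitary, with the $e_\al$ orthonormal and $(e_\al\otimes u)^*=e_\al^{-1}\otimes u^*$. Let $F=F_p$ for any $p\in P_>(H)$. Then $F$ is unitary by Lemma \ref{lem_unitary} and compact by \eqref{eq_energy}. Since $C=U^0$ and $M=K$, the subspace $H$ is Cartan, $F$ is faithful, and $D_{F,H}\subset O(K)$.

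Each $\si\in O(K)$ lifts to an automorphism $\hat\si$ of $\C[\hat K]$ \cite{FLM}. If $\si\in\Ga$, we tensor $\hat\si$ with the automorphism of $U$ given by Lemma \ref{lem_U}. The result preserves $\Om$, so $\Ga\subset D_{F,H}$.

Conversely, let $(\psi,\si)$ be an automorphism of $\Om$. Write $\psi(e_\al\otimes u)=\hat\si(e_\al)\otimes g_\al u$. The maps $g_\al:U^{\al+NK}\to U^{\si\al+NK}$ are weight-preserving bijections, and
\[
g_{\al+\be}Y(u,z)v=Y(g_\al u,z)g_\be v.
\]
For $\la\in NK$ we have $g_\la\va=\chi(\la)\va$ with a character $\chi:NK\to\C^\times$, and $g_{\la+\be}=\chi(\la)g_\be$. Extend $\chi$ to a character of $K$. Then $\chi(\al)^{-1}g_\al$ depends only on $\al+NK$, and these maps combine to a graded automorphism of $U$. It fixes the conformal vector, as in Lemma \ref{lem_polar}, and maps $U^\gamma$ to $U^{\si\gamma}$. By Lemma \ref{lem_U}, $\si\in\Ga$.
\end{proof}

\begin{rem}\label{rem_infinite}
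Infinite volume does occur. Let $K$ be indefinite of rank $r$, and let $U$ be the Heisenberg VOA of rank $2r$, graded by $K\cong\Z^r$ through a maximal torus of $SO(2r)$. Then $\Om=\bigoplus_\al\C e_\al\otimes U^\al$ gives a compact unitary algebra satisfying \eqref{eq_cartan}, with $M=K$ and $\La=0$. Its duality group is finite by Theorem \ref{thm_index}.
\end{rem}

\subsection{Modular invariant examples}
The last proposition is the only place where we use the recent preprint \cite{OA}.

\begin{prop}\label{prop_modular_real}
For every non-degenerate quadratic space $\mathcal V$ over $\Q$, there is a compact, unitary and modular invariant $(F,H)$ with $H$ Cartan and $\La\otimes\Q\cong\mathcal V$. So every congruence subgroup is commensurable with the duality group of such a theory.
\end{prop}
\begin{proof}
Write $\mathcal V=\bigoplus\langle\pm N_i\rangle$ with positive integers $N_i$ divisible by $8$. Strongly rational holomorphic VOAs satisfy \eqref{eq_modular} by \cite{Mi,KM}, and so do their conjugates and tensor products. It therefore suffices to construct, for $8\mid N$, a unitary one with $\dim H=1$ and $\La\otimes\Q\cong\langle N\rangle$.

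Let $Q$ be the sum of seven copies of the shorter Leech lattice \cite{CS}. It is odd unimodular, of rank $161$ and minimum $3$. Let $R=Q\otimes A_{N-1}$, the even lattice of vectors in $Q^N$ with coordinate sum zero. Its dual is the projection of $Q^N$, and a non-zero projection has norm
\[
\frac1N\sum_{i<j}|x_i-x_j|^2\geq\frac{3(N-1)}N>2.
\]
The cyclic shift $\nu$ fixes no non-zero vector of $R$ and acts trivially on $R^\vee/R$.

Let $v$ have norm $N$. Over $\Q$, the lattices $Q$ and $A_{N-1}\oplus\Z v$ are sums of squares, and so is the sum of four copies of any positive form. Hence $R\oplus\Z v$ is rationally a sum of squares. Its rank is divisible by $8$, so its rational span contains an even unimodular lattice. Maximal even lattices in a given space lie in one genus \cite[91:2]{OM}, so $R\oplus\Z v$ has an even unimodular overlattice $P$. The isometry $\nu\oplus1$ preserves $P$, and all roots of $P$ lie on $\R v$. Let $g_1\in O(\hat P)$ be a lift of $\nu\oplus1$.

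Recall the following from the theory of twisted lattice modules (see \cite{EMS}). If an automorphism of finite order lifts an isometry with eigenvalues $e^{2\pi i\theta_j}$, $0\leq\theta_j<1$, then its twisted module has rational lowest weight at least $\frac14\sum\theta_j(1-\theta_j)$. Equality holds if no $\theta_j$ is zero.

Let $\rho$ be the lowest weight for $g_1$, and choose a multiple $k$ of the order of $g_1$ with $k\rho\in\Z$. Let $W$ be the $k$-th tensor power of the Leech lattice VOA. Let $g_2$ be the cyclic shift of $W$ composed with the standard involution lifting $-1$ on one factor. It has order $2k$. In a signed permutation of Leech lattices, a positive cycle of length $l$ contributes $l-1/l$ to the bound above, and a negative one contributes $l+1/(2l)$. So $g=g_1\otimes g_2$ has order $2k$ and lowest twisted weight in $\frac1{2k}\Z$. The twisted modules for its non-trivial powers have weights at least $\frac32$.

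By \cite[Section 5]{EMS}, the cyclic orbifold $V$ of $V_P\otimes W$ by $g$ exists and is holomorphic and strongly rational. The twisted modules contribute nothing to $V_1$, so $V_1=(V_P)_1^{g_1}$ has Cartan subalgebra $\C v$. Also $V$ contains the lattice vector $e_{2v}$, so $\La\otimes\Q=\Q v$.

Finally, the simple unitary VOA $(V_P\otimes W)^g$ is strongly rational \cite{CM}. By \cite{OA}, such a VOA is completely unitary: its simple modules are unitarizable and its fusion forms are positive. By \cite{CGGH}, every simple extension of CFT type of a completely unitary VOA is a unitary extension. Hence $V$ is unitary.
\end{proof}

\begin{thebibliography}{BOSW}

\bibitem[AMT]{AMT} M. S. Adamo, Y. Moriwaki and Y. Tanimoto, Osterwalder--Schrader axioms for unitary full vertex operator algebras, arXiv:2407.18222.

\bibitem[BOSW]{BOSW} N. Benjamin, H. Ooguri, S.-H. Shao and Y. Wang, Twist gap and global symmetry in two dimensions, arXiv:2003.02844.

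\bibitem[Bo]{Bo} A. Borel, Density properties for certain subgroups of semi-simple groups without compact components, Ann. of Math. 72 (1960).

\bibitem[BH]{BH} A. Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, Ann. of Math. 75 (1962).

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CGGH]{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, arXiv:2211.12790.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, Sphere Packings, Lattices and Groups, Springer, 1999.

\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, J. Algebra 397 (2014).

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997).

\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, J. Reine Angew. Math. 759 (2020).

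\bibitem[FR]{FR} S. F\"orste and D. Roggenkamp, Current-current deformations of conformal field theories, and WZW models, arXiv:hep-th/0304234.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

\bibitem[Fr]{Fr} R. Frucht, Herstellung von Graphen mit vorgegebener abstrakter Gruppe, Compositio Math. 6 (1939).

\bibitem[HR]{HR} G. H. Hardy and M. Riesz, The General Theory of Dirichlet's Series, Cambridge University Press, 1915.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, Homological mirror symmetry and torus fibrations, arXiv:math/0011041.

\bibitem[KM]{KM} M. Krauel and G. Mason, Jacobi trace functions in the theory of vertex operator algebras, Commun. Number Theory Phys. 9 (2015).

\bibitem[MW]{MW} A. Maloney and E. Witten, Averaging over Narain moduli space, arXiv:2006.04855.

\bibitem[Ma]{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in: Conformal Field Theory, Automorphic Forms and Related Topics, Springer, 2014.

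\bibitem[Mi]{Mi} M. Miyamoto, A modular invariance on the theta functions defined on vertex operator algebras, Duke Math. J. 101 (2000).

\bibitem[MR]{MR} S. M\"oller and B. C. Rayhaun, Equivalence relations on vertex operator algebras, I: Genus, arXiv:2408.07117.

\bibitem[M1]{M1} Y. Moriwaki, Genus of vertex algebras and mass formula, Math. Z. 299 (2021).

\bibitem[M2]{M2} Y. Moriwaki, Two-dimensional conformal field theory, full vertex algebra and current-current deformation, Adv. Math. 427 (2023), arXiv:2007.07327.

\bibitem[M3]{M3} Y. Moriwaki, Convergence and operadic compatibility of bulk and boundary OPEs in two-dimensional conformal field theory, arXiv:2410.02648.

\bibitem[OM]{OM} O. T. O'Meara, Introduction to Quadratic Forms, Springer, 1963.

\bibitem[OW]{OW} H. Ooguri and Y. Wang, Universal bounds on CFT distance conjecture, arXiv:2405.00674.

\bibitem[OA]{OA} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets, preprint, September 2026, github.com/openai/math.

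\bibitem[Sh]{Sh} H. Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, J. Algebra 280 (2004), arXiv:math/0311141.

\end{thebibliography}

\end{document}
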